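\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{braket}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bn}{{\bf n}}
\begin{document}

\title{Exact self-consistent multi-quanta states of the Davydov model
  on any number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The multi-quanta eigenstates of the mixed quantum-classical Davydov
  model are known exactly for a dimer whose hydrogen bond is held
  fixed. We obtain exact states for any number $f$ of sites and any
  dipole-dipole couplings, with every bond free to move. In these
  states each one-quantum level is locked to the number of quanta that
  occupy it, and the total energy has a closed form. When the
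  occupation numbers are sufficiently separated there are exactly $f!$
  such states. They are the only minima of their adiabatic surface, and
  they are stable under the full nonlinear dynamics. For an open chain
  we find the optimal separation that guarantees their existence and
  localization, and it is the same for every length as for the dimer.
  As the number of quanta grows, almost every site number state gives
  rise to one of them. The displacements follow from a system of
  ordinary differential equations, and are found algebraically for
  trimers and for two families of arbitrary size.
\end{abstract}

\section{Introduction}

Davydov proposed that a protein can hold the energy delivered by ATP
hydrolysis in the amide I vibrations of its peptide groups
\cite{Dav73}. An amide I quantum pulls on the adjacent hydrogen bond,
and the deformed bond lowers the energy of the quantum. If this feedback
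is strong enough to overcome the dipole-dipole coupling between groups,
the excitation is self-trapped \cite{Scott92}. A stationary state of the
model must therefore meet two conditions. It must be an eigenstate for
the given bond lengths, and those lengths must be the ones that the
state itself produces.

In the continuum both conditions are met by the sech soliton
\cite{BD83}. On a lattice, explicit solutions are available when all the
quanta share one orbital and the system is small or highly symmetric
\cite{ELS85}. At strong coupling, states with many occupied orbitals can
be continued from the limit of uncoupled sites, as Aubry, Abramovici and
Raimbault showed for the adiabatic Holstein model \cite{AAR92}, but this
gives no closed expression for their energy. Most other information is
numerical (see \cite{Cr22} for a recent account).

Multi-quanta states have usually been treated with a trial function
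built on a single orbital \cite{KL90}. Athorne, Cruzeiro and Eilbeck
\cite{ACE22} went beyond this and determined all the eigenstates of the
mixed quantum-classical dimer for any number $n$ of quanta. Their
solution is confined to two sites, and the bond length enters it as a
parameter, so only the first of the two conditions is imposed. Our aim
is to impose both, on any number of sites, and to keep the kinetic
energy of the lattice. We show that for well separated occupation
numbers $n_1,\dots,n_f$ the one-quantum levels of the self-trapped
states are exactly $-n_1,\dots,-n_f$ in natural units. We then count
these states, find their localization threshold and prove their
stability. The results are stated as (A)--(E) in section
\ref{sec-theory}.

The starting point is that the elastic energy is a function of the
one-quantum spectrum alone. Trace identities have been used in this way
for continuum field theories \cite{DHN75} and for Peierls chains with
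specially chosen anharmonic springs \cite{BDK82}. Here the springs are
the ordinary harmonic ones, and the identity leads to the additive
inverse eigenvalue problem, which asks for the diagonal of a matrix
given its other entries and its spectrum \cite{Chu98}. Friedland proved
that for $f\times f$ matrices this problem has at least one and at most
$f!$ complex solutions \cite{Fr77}. We need real solutions. Hadeler
showed that one exists if the eigenvalues are at least $2\sqrt3\,\sigma$
apart, where $\sigma$ is the largest Euclidean norm of a row of the
prescribed symmetric off-diagonal part \cite{Ha68}; related conditions
are reviewed in \cite{Chu98}. We show that all $f!$ solutions are real
once the separation exceeds $2\sigma$, which is the optimal constant,
and we obtain a smaller optimal threshold for chains. To our knowledge
these bounds, and the connection with self-trapping, are new.

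\section{The Davydov lattice}

For $f\ge2$ sites the Hamiltonian is
\begin{equation}
  H'=\epsilon'\sum_i a_i^\dagger a_i+\sum_{i\ne j}J_{ij}a_i^\dagger a_j
  +\chi\sum_i u_i\,a_i^\dagger a_i+\frac{\kappa}{2}\sum_i u_i^2+K'.
  \label{Ham-dim}
\end{equation}
The boson operator $a_i^\dagger$ creates an amide I quantum of bare
energy $\epsilon'$ at site $i$. The dipole-dipole couplings
$J_{ij}=J_{ji}$ are real and otherwise arbitrary, with $J_{ii}=0$. The
classical variable $u_i$ is the extension of the hydrogen bond attached
to the C=O group of site $i$, $\kappa$ is its elasticity and $\chi$ is
the coupling constant. This one-bond coupling is the form used by Scott
\cite{Scott92}. The kinetic energy $K'$ may be any positive definite
quadratic form in the $\dot u_i$, which includes a free chain of masses
and independent Holstein oscillators. For $f=2$ the sum $u_1+u_2$
couples only to the constant $n$, and $u=(u_2-u_1)/2$ is the coordinate
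of the dimer of \cite{ACE22}, with elasticity $2\kappa$.

We measure energy in units of $\chi^2/\kappa$ and time in units of
$\hbar\kappa/\chi^2$, and put $U_i=\kappa u_i/\chi$,
$V_{ij}=\kappa J_{ij}/\chi^2$ and $\epsilon=\kappa\epsilon'/\chi^2$. For
$n$ quanta,
\begin{equation}
  H=n\epsilon+\sum_{i,j}h_{ij}a_i^\dagger a_j+\frac12|U|^2+K,\qquad
  \bh=\bV+\diag(U),
  \label{Ham}
\end{equation}
where $K=\frac12\dot U^T{\bf m}\dot U$ with $\bf m$ positive definite.
The mixed quantum-classical equations of motion are
\begin{equation}
  i\dot\Psi=H\Psi,\qquad ({\bf m}\ddot U)_i=-U_i-\rho_{ii},\qquad
  \rho_{ij}=\bra{\Psi}a_j^\dagger a_i\ket{\Psi}.
  \label{eom}
\end{equation}
They conserve the energy
\begin{equation}
  E=n\epsilon+K+\tr(\bh\rho)+\frac12|U|^2 .
  \label{energy}
\end{equation}
They also imply $i\dot\rho=[\bh,\rho]$, so the eigenvalues of $\rho$,
which are the occupation numbers, are conserved too.

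\section{Theory}
\label{sec-theory}

Let $\phi^1,\dots,\phi^f$ be orthonormal eigenvectors of $\bh$, with
eigenvalues $\lambda_k$. We call them orbitals and levels. At fixed $U$,
the usual change of boson basis
$b_k^\dagger=\sum_i\phi^k_ia_i^\dagger$ gives the eigenstates of $H$:
\begin{equation}
  \ket{\bn}=\prod_{k=1}^f\frac{(b_k^\dagger)^{n_k}}{\sqrt{n_k!}}\ket{0},
  \qquad \rho=\sum_k n_k\,\phi^k\phi^{k\dagger},\qquad \sum_k n_k=n.
  \label{fock}
\end{equation}
By a \emph{stationary state} we mean a state (\ref{fock}) together with
a lattice at rest on which the forces vanish,
\begin{equation}
  U_i=-\rho_{ii},\qquad i=1,\dots,f.
  \label{force}
\end{equation}
Since the orbitals depend on $U$, these equations are nonlinear. We
write
\[
  \delta=\min_{k\ne l}|n_k-n_l|,\qquad M_{ki}=|\phi^k_i|^2,\qquad
  \|\bX\|^2=\tr(\bX^\dagger\bX).
\]
Every row and every column of $\bM$ sums to one.

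\subsection{Eigenstates for $f=2$}

We begin with the dimer, $V_{12}=V>0$. Equation (\ref{force}) gives
$U_1+U_2=-n$, so we put $U_{1,2}=-\frac n2\mp y$. The levels are
$-\frac n2\pm R$, with $R^2=y^2+V^2$. With $n_1$ quanta in the lower
orbital and $n_2=n_1-\delta$ in the upper one, the potential energy is
\[
  n\epsilon-\frac{n^2}{4}-\delta R+y^2
  =n\epsilon-\frac12(n_1^2+n_2^2)-V^2+\Bigl(R-\frac\delta2\Bigr)^2 .
\]
The left side is the eigenvalue formula of \cite{ACE22} in our units.
The right side shows that for $\delta>2V$ there are two minima, the
familiar pair of self-trapped states, at
$y=\pm\frac12\sqrt{\delta^2-4V^2}$. There $R=\delta/2$, so the levels
are $-n_1$ and $-n_2$, whatever the value of $V$. This last property
survives on every lattice.

\subsection{Eigenstates for all values of $f$}

Because $\bV$ has zero diagonal, $\|\bh\|^2=|U|^2+\|\bV\|^2$. We use
this to eliminate the elastic energy from (\ref{energy}) and complete
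the square:
\begin{equation}
  E=n\epsilon-\frac12\tr\rho^2-\frac12\|\bV\|^2+K+\frac12\|\bh+\rho\|^2 .
  \label{square}
\end{equation}
The first three terms are fixed by the occupation numbers, and the last
two are non-negative. Now suppose that $U$ is real and that
\begin{equation}
  \det\bigl(z-\bV-\diag(U)\bigr)=\prod_{k=1}^f(z+n_k).
  \label{inverse}
\end{equation}
If we put $n_k$ quanta in the orbital with level $-n_k$, then
(\ref{fock}) gives $\rho=-\bh$. The diagonal of this equation is
(\ref{force}), so the state is stationary. We call it a \emph{locked
  state}. We have shown the following.

\medskip\noindent{\bf (A)} \emph{Each real solution of (\ref{inverse})
  gives an exact stationary state, with energy}
\begin{equation}
  E_\bn=n\epsilon-\frac12\sum_{k=1}^f n_k^2-\sum_{i<j}V_{ij}^2 .
  \label{exact-E}
\end{equation}
\emph{No state with the same occupation numbers has a lower energy.}
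\medskip

Thus the expansion of the energy in the dipole-dipole coupling stops at
second order. Other quantities are equally simple. The site populations
are $-U_i$, and for $i\ne j$ the coherences are
$\langle a_j^\dagger a_i\rangle=-V_{ij}$. Adding a quantum to orbital
$k$ at fixed bond lengths costs $\epsilon-n_k$, independently of $\bV$.
At these bond lengths, the whole $n$-quanta spectrum is
\begin{equation}
  E(m_1,\dots,m_f)=E_\bn+\sum_k n_k(n_k-m_k),\qquad \sum_k m_k=n,
  \label{ladder}
\end{equation}
where $m_k$ runs over the possible occupations of orbital $k$. For $f=2$
this is the equally spaced ladder of \cite{ACE22}.

\subsection{Number of locked states}
\label{sec-count}

We now wish to show that (\ref{inverse}) has real solutions, and to
count them. Define
\[
  \Lambda=\max_{|x|=1}\sum_{i<j}V_{ij}^2(x_i-x_j)^2,\qquad
  \sigma^2=\max_i\sum_jV_{ij}^2 .
\]
Since $(x_i-x_j)^2\le2x_i^2+2x_j^2$, we have $\sqrt{2\Lambda}\le2\sigma$.

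For a simple level, $\partial\lambda_k/\partial U_i=M_{ki}$, so the main
step is to prove that $\bM$ is invertible. (The same condition arises in
phase retrieval on graphs \cite{JM26}.) Suppose that the levels of $\bh$
are at least $d>0$ apart. Take a real vector $x$ and put
$\bD=\diag(x)$. In the site basis,
\begin{equation}
  \|[\bh,\bD]\|^2=\|[\bV,\bD]\|^2=\sum_{i,j}V_{ij}^2(x_i-x_j)^2
  \le2\Lambda|x|^2 .
  \label{comm}
\end{equation}
In the orbital basis, the entries $D_{kl}=\phi^{k\dagger}\bD\phi^l$
satisfy $D_{kk}=(\bM x)_k$ and $\sum_{k,l}|D_{kl}|^2=|x|^2$. Hence
\[
  \|[\bh,\bD]\|^2=\sum_{k\ne l}(\lambda_k-\lambda_l)^2|D_{kl}|^2
  \ge d^2\bigl(|x|^2-|\bM x|^2\bigr).
\]
Comparing the two estimates gives
\begin{equation}
  |\bM x|^2\ge\Bigl(1-\frac{2\Lambda}{d^2}\Bigr)|x|^2 ,
  \label{Mbound}
\end{equation}
and $\bM$ is invertible if $d>\sqrt{2\Lambda}$.

Assume then that $\delta>\sqrt{2\Lambda}$. We switch the coupling on
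gradually, as in homotopy methods for inverse eigenvalue problems
\cite{Chu90}. Let $\mathcal S$ be the set of pairs $(s,U)$, with
$0\le s\le1$ and $U$ real, for which $s\bV+\diag(U)$ has eigenvalues
$-n_1,\dots,-n_f$. This set is closed, and it is bounded because
$|U|^2\le\sum_kn_k^2$. At each of its points the levels are simple and
$\bM$ is invertible, since replacing $\bV$ by $s\bV$ does not increase
$\Lambda$. By the implicit function theorem, $\mathcal S$ is locally the
graph of a smooth function $U(s)$. Being compact, it is a finite
covering of $[0,1]$, and so a disjoint union of graphs over the whole
interval. At $s=0$ the solutions are the $f!$ rearrangements of
$(-n_1,\dots,-n_f)$. There are therefore exactly $f!$ at $s=1$.

The argument also constructs the states. Taking the orbitals real and
differentiating the eigenvalue equation, we obtain
\begin{equation}
  \sum_iM_{ki}\frac{dU_i}{ds}=-\phi^{kT}\bV\phi^k,\qquad
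  \frac{d\phi^k}{ds}=\sum_{l\ne k}
  \frac{\phi^{lT}\bigl(\bV+\diag(dU/ds)\bigr)\phi^k}{n_l-n_k}\,\phi^l .
  \label{ode}
\end{equation}
The initial conditions are $U_i=-n_i$ and $\phi^k_i=\delta_{ik}$, for any
ordering of the occupation numbers. The system has no singularity for
$0\le s\le1$.

To see where the orbitals sit, regard $M_{1i},\dots,M_{fi}$ as a
probability distribution on the levels. Its variance is
$(\bh^2)_{ii}-h_{ii}^2\le\sigma^2$. If the levels are at least $d$
apart, it follows that
\[
  \sigma^2\ge\frac12\sum_{k,l}M_{ki}M_{li}(\lambda_k-\lambda_l)^2
  \ge\frac{d^2}{2}\Bigl(1-\sum_kM_{ki}^2\Bigr)
  \ge\frac{d^2}{2}\Bigl(1-\max_kM_{ki}\Bigr).
\]
For $d>2\sigma$, each site thus carries more than half the weight of
some orbital. Different sites must have different orbitals, and by
continuity this pairing cannot change along a solution of (\ref{ode}).
This proves the next result.

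\medskip\noindent{\bf (B)} \emph{If $\delta>\sqrt{2\Lambda}$, there are
  exactly $f!$ locked states with the given occupation numbers. If
  $\delta>2\sigma$, there is exactly one for each assignment of these
  numbers to the sites, and each orbital has weight at least
  $1-2\sigma^2/\delta^2>\frac12$ on its own site.}
\medskip

For the dimer both thresholds equal $2V$, so neither constant can be
reduced. We have not used the fact that the $n_k$ are integers, and the
count holds for any prescribed real spectrum.

There are $\binom{n+f-1}{f-1}$ site number states with $n$ quanta. At
most $\binom f2(4\sigma+1)(n+1)^{f-2}$ of them have $\delta\le2\sigma$,
as one sees by choosing a pair of sites, the difference of their
occupations and the remaining $f-2$ occupations. On a fixed lattice,
then, all but a fraction $O(1/n)$ of the site number states continue to
locked states.

\subsection{Localization threshold for the open chain}
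\label{sec-chain}

Let $V_{ij}=0$ unless $|i-j|=1$, and let $|V_{i,i+1}|\le V$ with $V>0$.
For a long uniform chain, (B) requires a separation of about
$2\sqrt2\,V$. We wish to show that $2V$ is enough. The key claim is that
\emph{if the levels are more than $2V$ apart, then each site carries
  more than half the weight of some orbital}.

Rescale $\bh$ so that $V=1$, and fix a site $i$. Let $\bh'$ be $\bh$
with row and column $i$ deleted. It is the direct sum of the chains to
the left and right of $i$, one of which may be empty. We have
\[
  G(z)=\sum_k\frac{M_{ki}}{z-\lambda_k}=\frac{\det(z-\bh')}{\det(z-\bh)},
\]
and the Schur complement formula gives
\begin{equation}
  F(z)=\frac1{G(z)}=z-U_i-\sum_j\frac{r_j}{z-z_j}.
  \label{schur}
\end{equation}
Here the $z_j$ are distinct eigenvalues of $\bh'$, terms with $r_j=0$
are omitted, and $r_j>0$ otherwise. Each of the two chains contributes
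at most $1$ to $\sum_jr_j$. Hence $\sum_jr_j\le2$, and $r_j\le1$ unless
$z_j$ is an eigenvalue of both chains. In that case $z_j$ is a multiple
eigenvalue of $\bh'$, so by interlacing it is a level of $\bh$.

The $f$ intervals $(\lambda_k-1,\lambda_k+1)$ are disjoint, and $\bh'$
has only $f-1$ eigenvalues. Choose $k$ so that its interval contains
none of them, and shift the origin so that $\lambda_k=0$. Then $G$ has a
pole at $0$, so $F(0)=0$ and
\[
  \frac1{M_{ki}}=F'(0)=1+S,\qquad S=\sum_j\frac{r_j}{z_j^2}.
\]
We must prove that $S<1$. This is clear if $F$ has no poles. Otherwise
let $a=\min_j|z_j|$, so that $a\ge1$. If $a>\sqrt2$, then
$S\le2/a^2<1$.

There remains the case $1\le a\le\sqrt2$. Replacing $\bh$ by $-\bh$ if
necessary, we may take $z_1=a$. As $0<a<2$, this point is not a level of
$\bh$, and so $r_1\le1$. Between $a$ and the next pole to its right (or
$+\infty$), $F$ increases from $-\infty$ to $+\infty$. Its zero $b$ in
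this interval is a level of $\bh$, so $b>2$. Every other pole satisfies
$z_j\le-a$ or $z_j>b$. The equation $F(b)=F(0)$ can be written as
\[
  \frac{r_1}{a(b-a)}=1+\sum_{j\ne1}\frac{r_j}{z_j(z_j-b)} .
\]
For both kinds of pole, $z_j/(z_j-b)\ge a/(a+b)$. With
$S'=\sum_{j\ne1}r_j/z_j^2$ we therefore have
\[
  1\ge r_1\ge a(b-a)+\frac{b-a}{b+a}\,a^2S'
  >a(2-a)+\frac{2-a}{2+a}\,a^2S',
\]
where the last step uses $b>2$. It follows that
\[
  a^2S'<(a-1)^2\,\frac{2+a}{2-a}\le(a-1)(a+1),
\]
because $(a-1)(2+a)\le(a+1)(2-a)$ is equivalent to $a^2\le2$. Hence
$S\le a^{-2}+S'<1$, and the claim is proved.

After reordering its rows, $\bM$ now has all diagonal entries greater
than $\frac12$. It is strictly diagonally dominant, and hence
invertible. The claim applies to $s\bV$ for all $0\le s\le1$, so the
continuation argument of section \ref{sec-count} goes through unchanged
when $\delta>2V$.

We next check that $2V$ cannot be reduced for any $f$. For $f=2$ this
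was seen above. For $f\ge3$, take a uniform chain, fix $n_1$ and $n_2$
with $0<n_1-n_2<2V$, and put $n_k=n_1+(k-2)L$ for $k\ge3$. Suppose that,
for arbitrarily large $L$, there is a locked state in which $\phi^1$ and
$\phi^2$ have more than half their weights on two given neighbouring
sites. The operator norm of $\bV$ is at most $2V$, so by Weyl's
inequality the ordered $U_i$ lie within $2V$ of the ordered levels. Thus
two of the $U_i$ stay bounded as $L\to\infty$ and the rest diverge. The
eigenvalue equation gives $|(U_i+n_k)\phi^k_i|\le2V$, so $\phi^1$ and
$\phi^2$ tend to zero on the sites where $U_i$ diverges. The two
remaining sites must be the given neighbours. Along a subsequence,
$\phi^1$ and $\phi^2$ then converge to orthonormal eigenvectors of a
real symmetric $2\times2$ matrix with off-diagonal entry $V$ and
eigenvalues $-n_1$, $-n_2$. The eigenvalues of such a matrix are at
least $2V$ apart, which is a contradiction. We conclude as follows.

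\medskip\noindent{\bf (C)} \emph{On an open chain of any length with
  $|V_{i,i+1}|\le V$, there are exactly $f!$ locked states whenever
  $\delta>2V$. There is one for each assignment of the occupation
  numbers to the sites, and each orbital has more than half its weight
  on its own site. For every $f$, this statement becomes false if $2$ is
  replaced by a smaller constant.}
\medskip

In the original units the condition is
$\chi^2\delta/\kappa>2\max_i|J_{i,i+1}|$. For comparison, Hadeler's
condition for a uniform chain with $f\ge3$ is
$\delta\ge2\sqrt6\,V\approx4.9\,V$.

\subsection{Stability}
\label{sec-stab}

We first ask whether other stationary states can compete with the locked
ones. Assume that $\delta>\sqrt{2\Lambda}$, and consider any stationary
state, with the occupation numbers distributed over the levels in any
order. Degenerate levels are allowed. By (\ref{force}), the matrix
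\[
  \bX=\bh+\rho=\sum_k(\lambda_k+n_k)\phi^k\phi^{k\dagger}
\]
has zero diagonal, that is, $\sum_k(\lambda_k+n_k)M_{ki}=0$ for all $i$.
If the state is not locked, $\bM$ must be singular. Choose a real
$x\ne0$ with $\bM x=0$ and put $\bD=\diag(x)$, so that $D_{kk}=0$ in the
orbital basis. In that basis define
\[
  A_{kl}=\frac{D_{kl}}{n_k-n_l}\quad(k\ne l),\qquad A_{kk}=0 .
\]
Then $\bA$ is anti-Hermitian, $[\rho,\bA]=\bD$ and
$\|\bA\|\le|x|/\delta$. We displace the lattice by $sx$ and rotate the
orbitals by $e^{s\bA}$, which leaves the occupation numbers unchanged.
The terms linear in $s$ cancel in
\[
  \bh+s\bD+e^{s\bA}\rho\,e^{-s\bA}=\bX-\frac{s^2}{2}[\bA,\bD]+O(s^3).
\]
By (\ref{square}), the energy changes by
$-\frac12s^2\tr(\bX[\bA,\bD])+O(s^3)$. From (\ref{comm}) and the
Cauchy--Schwarz inequality,
\[
  \tr(\bX[\bA,\bD])=\tr([\rho,\bA]\bD)+\tr(\bA[\bD,\bh])
  \ge\Bigl(1-\frac{\sqrt{2\Lambda}}{\delta}\Bigr)|x|^2>0 .
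\]
An arbitrarily small change therefore lowers the energy.

This can be expressed in terms of the adiabatic surface on which the
lower levels hold more quanta. Ordering $\lambda_1\le\dots\le\lambda_f$
and $n_1>\dots>n_f$, it is
\begin{equation}
  W(U)=n\epsilon+\frac12|U|^2+\sum_kn_k\lambda_k(U)
  =E_\bn+\frac12\sum_k\bigl(\lambda_k(U)+n_k\bigr)^2 .
  \label{surface}
\end{equation}
This is the least squares function of the inverse eigenvalue problem
\cite{CC96}. Recall the Hoffman--Wielandt inequality \cite{HW53}: if
Hermitian matrices $\bf B$ and $\bf C$ have eigenvalues $\beta_k$ and
$\gamma_k$ in increasing order, then
$\sum_k(\beta_k-\gamma_k)^2\le\|{\bf B}-{\bf C}\|^2$. Applied to $\bh$
and $-\rho$, it shows that $W(U)$ is the least potential energy over all
$\rho$ with eigenvalues $n_k$. A local minimum of $W$, together with the
corresponding state (\ref{fock}), is thus a local minimum in $U$ and
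$\rho$ jointly. Varying $U$ alone gives (\ref{force}), so the state is
stationary, and by the calculation above it is locked.

\medskip\noindent{\bf (D)} \emph{If $\delta>\sqrt{2\Lambda}$, the
  locked states are the only stationary states that locally minimize
  the energy at fixed occupation numbers. The surface $W$ has exactly
  $f!$ local minima, all with the value $E_\bn$.}
\medskip

At each minimum the matrix of force constants is $\bM^T\bM$, and by
(\ref{Mbound}) its eigenvalues are at least $1-2\Lambda/\delta^2$.

We turn to the dynamics, for which we use the energy-Casimir method
\cite{HMRW85}. Since $E$ and $\tr\rho^2$ are conserved, (\ref{square})
shows that
\[
  \mathcal L=K+\frac12\|\bh+\rho\|^2
\]
is constant along every solution of (\ref{eom}). If
$\nu_1\ge\dots\ge\nu_f$ are the eigenvalues of $\rho$, which need not be
integers, then at all times
\begin{equation}
  \sum_k\bigl(\lambda_k(t)+\nu_k\bigr)^2\le2\mathcal L .
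  \label{alltime}
\end{equation}

Let $U^*,\Psi^*,\rho^*$ be any locked state with $\delta>0$. Equation
(\ref{inverse}) has finitely many solutions \cite{Fr77}, so for small
$\eta>0$ the ball $|U-U^*|\le\eta$ contains no other. On its boundary,
$|\lambda(U)+\bn|\ge c$ for some $c>0$. If the initial values of $U$,
$\dot U$ and the $n$-quanta state $\Psi$ are close enough to those of
the locked state, then $\sqrt{2\mathcal L}+|\nu-\bn|<c$. By
(\ref{alltime}), $U(t)$ can never reach the boundary. Moreover
$K\le\mathcal L$ and $\|\rho(t)-\rho^*\|\le\sqrt{2\mathcal L}+\eta$.

It remains to control $\Psi$. Up to a phase, $\Psi(t)$ is obtained from
$\Psi(0)$ by applying the same unitary $f\times f$ matrix ${\bf Q}(t)$
to every quantum, and $\rho(t)={\bf Q}\rho(0){\bf Q}^\dagger$. Hence
${\bf Q}\rho^*{\bf Q}^\dagger$ stays close to $\rho^*$. By compactness
of the unitary group, $\bf Q$ stays close to the set of unitary matrices
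that commute with $\rho^*$. As the $n_k$ are distinct, such a matrix
multiplies each orbital by a phase, and so does the same to $\Psi^*$.
This proves our last general result.

\medskip\noindent{\bf (E)} \emph{For any mass matrix, every locked state
  with distinct occupation numbers is Lyapunov stable under
  (\ref{eom}), up to the overall phase of $\Psi$. The perturbation need
  not preserve the occupation numbers.}
\medskip

On a chain, (\ref{alltime}) also gives an explicit criterion for
permanent self-trapping. If
$\min_k(\nu_k-\nu_{k+1})>2V+2\sqrt{\mathcal L}$ initially, the levels
stay more than $2V$ apart. By the claim of section \ref{sec-chain}, each
instantaneous orbital then keeps more than half its weight on the same
site for all time.

\section{Applications to multi-quanta states of trimers}

For three sites, (\ref{inverse}) can be solved by radicals for any
number of quanta. We put $y_i=U_i+n/3$ and $\mu_k=n/3-n_k$, so that
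$\sum_iy_i=\sum_k\mu_k=0$, and write
\[
  \prod_k(z-\mu_k)=z^3-pz-q,\qquad p=\frac12\sum_k\mu_k^2,\qquad
  q=\mu_1\mu_2\mu_3 .
\]

\subsection*{$f=3$ Case: chain}

With $V_{12}=V_{23}=V>0$ and $V_{13}=0$, the characteristic polynomial
of $\bV+\diag(y)$ is
\[
  z^3+(y_1y_3-y_2^2-2V^2)z-y_2(y_1y_3+V^2).
\]
Equating coefficients gives
\begin{equation}
  y_2^3-(p-3V^2)y_2-q=0,\qquad
  y_{1,3}=-\frac{y_2}{2}\pm\frac12\sqrt{4p-8V^2-3y_2^2},
  \label{trimer}
\end{equation}
where the two signs may be taken in either order. For $y_1\ne y_3$ the
orbitals are, up to normalization,
\[
  \phi^k=\bigl[\,V(\mu_k-y_3),\ (\mu_k-y_1)(\mu_k-y_3),\
  V(\mu_k-y_1)\,\bigr]^T .
\]

The smallest example has three quanta, $\bn=(2,1,0)$, for which $p=1$
and $q=0$. The solutions are
\[
  y_2=0,\qquad y_1=-y_3=\pm\sqrt{1-2V^2},
\]
and
\[
  y_2=\pm\sqrt{1-3V^2},\qquad
  y_{1,3}=-\frac{y_2}{2}\pm\frac12\sqrt{1+V^2},
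\]
with independent signs in the second family. There are six locked states
for $V^2<\frac13$, two for $\frac13<V^2<\frac12$ and none for
$V^2>\frac12$. All have energy $3\epsilon-\frac52-2V^2$ and site
populations $1-y_i$, and all are stable by (E). The values
$|J|=1.55\times10^{-22}$~J, $\kappa=13$~N/m and $\chi=62$~pN, at the
strong-coupling end of the range considered for the $\alpha$-helix
\cite{Scott92}, give $V\approx0.52$. All six states are then present.

\subsection*{$f=3$ Case: ring}

With all three couplings equal to $V$, the characteristic polynomial is
$\prod_i(z-y_i)-3V^2z-2V^3$. The $y_i$ are therefore the three roots, in
any order, of
\[
  y^3-(p-3V^2)y-(q-2V^3)=0 .
\]
For equally spaced occupation numbers, $p=\delta^2$ and $q=0$, and the
roots are real exactly when $\delta^2\ge6V^2$. Since $\Lambda=3V^2$, the
threshold $\sqrt{2\Lambda}$ in (B) is attained here as well. This also
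shows that (C) does not extend to all rings.

\section{Determination of locked states for arbitrary $f$ by algebraic
  methods}

For two families of lattices, the integration of (\ref{ode}) can be
avoided for every $f$.

\subsection*{Equal couplings}

Let $V_{ij}=V\ne0$ for all $i\ne j$. Then $\bh$ is a rank one
perturbation of $\diag(U_i-V)$, and
\[
  \det(z-\bh)=P(z)-VP'(z),\qquad P(z)=\prod_i(z-U_i+V).
\]
The operator $1-V\,d/dz$ is inverted on polynomials by a finite
geometric series. Equation (\ref{inverse}) is thus equivalent to
\begin{equation}
  P(z)=\sum_{m=0}^fV^m\frac{d^m}{dz^m}\prod_{k=1}^f(z+n_k).
  \label{complete}
\end{equation}
Locked states exist exactly when this polynomial has only real roots,
and the numbers $U_i-V$ are those roots in any order. When the roots are
simple, none of them is a level, and the orbitals are
\[
  \phi^k_i\propto\frac1{n_k+U_i-V}.
\]
Here $\Lambda=fV^2$, so (B) guarantees real simple roots for
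$\delta>\sqrt{2f}\,|V|$.

\subsection*{Graded chain}

Let $V_{i,i+1}=V\sqrt{i(f-i)}$ with $V>0$, and let the occupation
numbers form an arithmetic progression with step $\delta\ge2V$. Choose
$\theta$ with $\sin\theta=2V/\delta$ and set
\[
  U_i=-\frac nf+\frac\delta2\,(f+1-2i)\cos\theta .
\]
Then $\bh=-\frac nf+\frac\delta2{\bf H}(\theta)$, where ${\bf H}(\theta)$
is the $f\times f$ $\mathfrak{sl}_2$ matrix diagonalized in
\cite{ACE22}. Its eigenvalues are $f-1,f-3,\dots,1-f$, so
(\ref{inverse}) holds. The vectors found there for a dimer with $f-1$
quanta are therefore also the orbitals of a self-consistent state on $f$
sites.

\section{Conclusion}

We have found exact self-consistent multi-quanta states of the mixed
quantum-classical Davydov model on an arbitrary finite lattice. Their
levels are $-n_k$ and their energy is (\ref{exact-E}). We have
determined their number, shown that they are stable, and obtained the
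optimal localization threshold for open chains of every length.

The method has limits. The levels of a connected chain are simple, so a
locked state on it needs distinct occupation numbers, and hence at least
$f(f-1)/2$ quanta. The soliton with all its quanta in one orbital is not
locked for $f\ge3$, and for such states (\ref{exact-E}) is only a lower
bound. The identity (\ref{square}) also relies on each site being
coupled to its own bond, and does not apply to Davydov's original
coupling to both adjacent bonds. Finally, we have not decided whether a
chain with $2V<\delta\le\sqrt{2\Lambda}$ can have local minima of $W$
besides the $f!$ locked ones.

\end{document}
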